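\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[The cheapest mistake]{The cheapest mistake: a short proof of the characterization of irrational random utility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Caliari and Petri proved that choice probabilities can come from a population in which nobody maximizes a preference exactly when they satisfy a family of inequalities, the correlation bounds. We give a short proof. The bounds say that, judged by any one preference, the population averages at least one mistake. Whatever costs are attached to choices, such a population pays at least as much as some irrational individual, who minimizes cost in every menu or else makes only the cheapest mistake. A separating hyperplane then gives the theorem. The same argument covers partly irrational populations and incomplete collections of menus.
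\end{abstract}

\noindent{\small \textbf{Keywords}: Random utility, irrational choice, correlation bounds, separation.}

\noindent{\small \textbf{JEL Classification}: C65, D01, D91.}

\section{Introduction}

Choice frequencies that fit a random utility model (RUM) need not come from utility maximizers. \citet{CP} determine when they could come from a population that contains no maximizer at all. They call the choice probabilities of such a population a \emph{random non-utility model} (RNUM), and they show that RNUMs are characterized by one linear inequality per preference. Their main theorem follows: a RUM is also an RNUM, or an \emph{irrational RUM} (I-RUM), if and only if it satisfies these \emph{correlation bounds}.

The substance of the theorem is that the bounds are sufficient. The original proof examines the extreme points of the set that the bounds define, in three steps. A perturbation argument reduces the problem to points at which some bound is tight. Those points are decomposed, with explicit weights, into populations of two types. Each two-type population is then rebuilt from irrational individuals.

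This paper replaces all three steps by one inequality. Rather than construct an irrational population, we show that no hyperplane separates the data from the irrational choice functions. Reading the coefficients of a hyperplane as costs, we need only exhibit \emph{one} irrational individual who pays no more than the population does on average. An example shows where to find her.

\begin{example}\label{ex}
There are three alternatives. Two thirds of a population rank them $x\,P\,y\,P\,z$, and one third have the reverse ranking. From the standpoint of $P$, call it a mistake to pass over $x$ when it is available. The minority does so in three menus, namely $\{x,y\}$, $\{x,z\}$ and $\{x,y,z\}$. The population therefore averages one mistake per head.

Now attach nonnegative costs to choices, with the choices of $P$ free of charge. Suppose that the cheapest mistake is to take $y$ from $\{x,y\}$, at a cost of $2$. Then the population pays at least $2$ per head. An individual who makes this mistake, and otherwise follows $P$, pays exactly $2$. She is irrational, since she takes $y$ from $\{x,y\}$ and $x$ from $\{x,y,z\}$.
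\end{example}

The general case is no harder. For any costs, consider someone who takes a cheapest alternative from every menu. If she is irrational, she is the individual we want. If she is rational, her preference plays the role of $P$ in the example. In particular, each hyperplane calls on at most one of the bounds, so we never have to keep track of several at once.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:rnum} contains the proof. Section \ref{sec:irum} deduces the characterization of I-RUMs. Section \ref{sec:sigma} and Appendix \ref{app:rich} apply the same argument to partly irrational populations and to incomplete domains. We prove everything that we use.

\subsection{Related literature}

The characterizations below are those of \citet{CP}, and our contribution is the proof of sufficiency.\footnote{Their statements are numbered here as in the revised version of their paper, which has an appendix on incomplete domains.} Two ingredients are also theirs, and we reprove them. One is the necessity of the bounds, an instance of the Fr\'echet inequality that \citet{HS} had applied to consumer demand. The other is the fact that a single mistake makes a choice function irrational. The three steps that we dispense with are their Lemmas B.3--B.5, apart from this fact, which is Step 2 of Lemma B.3. Populations whose members depart at most once from a common order are studied by \citet{CMY}.

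Separation is a standard tool in stochastic choice. It underlies the axiom of revealed stochastic preference of \citet{MR}, as \citet{Stoye} makes explicit. It leaves one inequality to be checked for every vector of costs, and the task here is to derive all of these from the correlation bounds.

The closest mathematical work concerns the deletion of vertices from a polytope. \citet{Jeroslow} and \citet{Lee} treat the cube, where mutually nonadjacent vertices can be cut off by one inequality each. \citet{AADK} show, for any polytope, that groups of vertices with no edges between them can be deleted separately. They also describe the deletion of a face of a $0$--$1$ polytope given by a totally unimodular system.\footnote{Propositions 7 and 19 in the arXiv version.} Together with Lemma \ref{lem:one}, these two results offer another route to Theorem \ref{thm:rnum}, so we claim no novelty for the underlying geometry. Their proof of the first result also compares linear objectives, and it relies on paths of the simplex method in the graph of the polytope. We need neither that graph nor total unimodularity. Finally, optimizing coordinate by coordinate and then making the cheapest single change is an old device, known in coding theory as Wagner's rule \citep{SB}.

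\section{Preliminaries}\label{sec:prelim}

Let $X$ be a finite set of at least two alternatives. Let $\mathcal{A}$ be a collection of $K$ nonempty subsets of $X$, called \emph{menus}, that includes every subset with two or three elements. A \emph{stochastic choice function} $\rho$ gives a probability distribution $\rho(\cdot,A)$ on each menu $A$. We regard it as a vector whose coordinates are indexed by the pairs $(a,A)$ with $a\in A\in\mathcal{A}$.

A \emph{choice function} $c$ selects an element $c(A)$ of each menu $A$. We identify it with the stochastic choice function that puts probability one on these selections. A \emph{preference} $P$ is a strict linear order on $X$, and $c_P(A)$ is the $P$-best element of $A$. A choice function is \emph{rational} if it equals $c_P$ for some $P$, and \emph{irrational} otherwise.

\subsection{Representations}

A probability distribution $\mu$ over choice functions \emph{represents} $\rho$ if $\rho=\sum_c\mu(c)\,c$.

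\begin{definition}
A stochastic choice function is a \emph{RUM} if it has a representation supported on rational choice functions. It is an \emph{RNUM} if it has one supported on irrational choice functions. It is an \emph{I-RUM} if it is both.
\end{definition}

Thus the RNUMs form the convex hull of the irrational choice functions.

\subsection{Costs}

A \emph{cost} $w$ assigns a number $w(a,A)\geq 0$ to each pair $(a,A)$, in such a way that every menu has an alternative of cost zero. We write
\[
w(\rho)=\sum_{A\in\mathcal{A}}\sum_{a\in A}w(a,A)\,\rho(a,A),
\qquad\text{so that}\qquad
w(c)=\sum_{A\in\mathcal{A}}w(c(A),A).
\]
The next lemma is the separating hyperplane theorem, with the coefficients shifted by a constant in each menu. The usual proof is recalled in Appendix \ref{app:aux}.

\begin{lemma}[Separation]\label{lem:sep}
Let $S$ be a finite set of stochastic choice functions, and let $\rho$ be a stochastic choice function outside $\conv S$. Then there is a cost $w$ with $w(\rho)<w(s)$ for all $s\in S$.
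\end{lemma}

\section{Random Non-Utility Models}\label{sec:rnum}

For a preference $P$, let $Z_P$ be the menu made up of its two worst alternatives, and put $\mathcal{A}(P)=\mathcal{A}\setminus\{Z_P\}$.

\begin{definition}[\citealp{CP}]
A stochastic choice function $\rho$ satisfies the \emph{correlation bounds} if, for every preference $P$,
\[
\mathbb{C}^{\rho}_P:=\sum_{A\in\mathcal{A}(P)}\rho(c_P(A),A)\leq K-2.
\]
\end{definition}

It is easier to count disagreements with $P$ than agreements. A \emph{$P$-mistake} is a pair $(b,B)$ with $B\in\mathcal{A}(P)$ and $b\in B\setminus\{c_P(B)\}$. Let $M_P$ be the set of $P$-mistakes, and define the linear function
\[
m_P(\rho)=\sum_{(b,B)\in M_P}\rho(b,B)=K-1-\mathbb{C}^{\rho}_P.
\]
For a choice function $c$, the integer $m_P(c)$ counts the $P$-mistakes that $c$ makes. The correlation bounds now read
\[
m_P(\rho)\geq 1\quad\text{for every preference }P.
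\]

\begin{lemma}[One mistake]\label{lem:one}
Let $P$ be a preference and $c$ a choice function.
\begin{enumerate}[label=(\roman*)]
\item If $m_P(c)=0$, then $c$ is rational.
\item If $m_P(c)=1$, then $c$ is irrational.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Exchanging the two worst alternatives of $P$ changes $c_P$ at $Z_P$ and nowhere else. So $c$ maximizes either $P$ or the preference obtained by this exchange.

(ii) Let $(b,B)$ be the only mistake and let $a=c_P(B)$. Since $|B|\geq2$ and $B\neq Z_P$, we have $a\notin Z_P$. If $|B|\geq 3$, put $B'=\{a,b\}$. If $|B|=2$, put $B'=\{a,b,z\}$ with $z\in Z_P\setminus\{b\}$. In both cases $B'\in\mathcal{A}(P)\setminus\{B\}$ and $a$ is $P$-best in $B'$. Hence $c(B')=a$ and $c(B)=b$, although both menus contain $a$ and $b$. No preference makes these two choices.
\end{proof}

\begin{theorem}[{\citealp[Theorem 3.4]{CP}}]\label{thm:rnum}
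The RNUMs are exactly the stochastic choice functions that satisfy the correlation bounds.
\end{theorem}

\begin{proof}
\emph{Necessity.} By Lemma \ref{lem:one}(i), every irrational $c$ has $m_P(c)\geq1$ for all $P$. By linearity, so does every mixture of irrational choice functions.

\emph{Sufficiency.} Suppose that $\rho$ satisfies the bounds and is not an RNUM. By Lemma \ref{lem:sep}, there is a cost $w$ under which every irrational choice function costs strictly more than $\rho$. Pick an alternative of cost zero from each menu. The resulting choice function costs $0\leq w(\rho)$, so it is rational, say $c_P$.

Since $m_P(\rho)\geq 1$, the set $M_P$ is nonempty. Let $(b,B)$ be its cheapest element, and let $c'$ choose $b$ from $B$ and agree with $c_P$ elsewhere. By Lemma \ref{lem:one}(ii), $c'$ is irrational. But $w(c')=w(b,B)$, and so
\begin{equation}\label{eq:key}
w(\rho)\;\geq\sum_{(a,A)\in M_P}w(a,A)\,\rho(a,A)\;\geq\;m_P(\rho)\,w(c').
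\end{equation}
As $m_P(\rho)\geq1$, this gives $w(\rho)\geq w(c')$, a contradiction.
\end{proof}

\section{Irrational random utility models}\label{sec:irum}

The main theorem is now immediate.

\begin{theorem}[{\citealp[Theorem 4.3]{CP}}]\label{thm:main}
The I-RUMs are exactly the RUMs that satisfy the correlation bounds.
\end{theorem}

\begin{proof}
A RUM is an I-RUM if and only if it is an RNUM. Apply Theorem \ref{thm:rnum}.
\end{proof}

Caliari and Petri draw two further conclusions from their construction. One might expect these to be lost with it, but separation recovers both. A choice function $c$ is \emph{1-step away} if $m_P(c)=1$ for some $P$, and such a $c$ is irrational by Lemma \ref{lem:one}(ii). A \emph{dual RUM} is a mixture of at most two rational choice functions \citep{MM}.

\begin{proposition}\label{pro:extra}
Every I-RUM is
\begin{enumerate}[label=(\alph*)]
\item a mixture of 1-step away choice functions, and
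\item a mixture of dual RUMs that satisfy the correlation bounds.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:other}. Theorems \ref{thm:rnum} and \ref{thm:main} do not depend on it.

\section{The fraction of irrational decision-makers}\label{sec:sigma}

For $\sigma\in[0,1]$, call $\rho$ a \emph{$\sigma$-RNUM} if some representation of $\rho$ puts mass at least $\sigma$ on irrational choice functions. The \emph{$\sigma$-correlation bounds} ask that $\mathbb{C}^{\rho}_P-(K-2)\leq 1-\sigma$ for all $P$, that is, $m_P(\rho)\geq\sigma$ for all $P$. Inequality \eqref{eq:key} already handles this case.

\begin{proposition}[{\citealp[Propositions 5.3 and 5.6]{CP}}]\label{pro:sigma}
The $\sigma$-RNUMs are exactly the stochastic choice functions that satisfy the $\sigma$-correlation bounds. Consequently, the largest irrational fraction in a representation of $\rho$ is $\min\{1,\min_P m_P(\rho)\}$.
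\end{proposition}

\begin{proof}
By Lemma \ref{lem:one}(i) and linearity, $m_P(\rho)$ is at least the irrational fraction in any representation of $\rho$. This gives necessity.

For sufficiency we may take $\sigma>0$, because every $\rho$ is represented by choosing independently across menus. Let $S$ consist of the points $(1-\sigma)c+\sigma c'$ with $c$ any choice function and $c'$ an irrational one. Every point of $\conv S$ is a $\sigma$-RNUM. Suppose that $\rho$ satisfies the $\sigma$-correlation bounds and lies outside $\conv S$. Take $w$ from Lemma \ref{lem:sep}, and take $c$ of cost zero. Then $w(\rho)<\sigma w(c')$ for every irrational $c'$. In particular $c$ is rational, say $c=c_P$, and $M_P$ is nonempty because $m_P(\rho)>0$. The irrational $c'$ in \eqref{eq:key} then satisfies $w(\rho)\geq\sigma w(c')$, a contradiction.
\end{proof}

\section{Concluding remarks}

Rationality enters the proof of Theorem \ref{thm:rnum} only through Lemma \ref{lem:one}. The proof therefore applies to any model of deterministic choice in which each admissible choice function comes with a set of mistakes that it does not make, such that making none of them guarantees admissibility and making exactly one rules it out. For such a model, the data can come from a population of violators exactly when each of these sets has total probability at least one. The price of the short argument is that it proves the existence of this population without displaying it.

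\appendix

\section{Auxiliary results}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:sep}]
If $S$ is empty, take $w=0$. Otherwise let $q$ be the point of the compact set $\conv S$ nearest to $\rho$, and put $v=q-\rho\neq0$. For $s\in S$, the function $t\mapsto\|v+t(s-q)\|^2$ is minimized over $[0,1]$ at $t=0$, so $v\cdot(s-q)\geq0$. Hence
\[
v\cdot s\geq v\cdot q=v\cdot\rho+\|v\|^2>v\cdot\rho.
\]
Define $w(a,A)=v(a,A)-\min_{b\in A}v(b,A)$. This is a cost. Probabilities sum to one in each menu, so passing from $v$ to $w$ changes the value of every stochastic choice function by the same amount.
\end{proof}

\section{Proof of Proposition \ref{pro:extra}}\label{app:other}

Let $\rho$ be an I-RUM, so that $m_P(\rho)\geq1$ for all $P$.

\medskip
\noindent (a) Let $S$ be the set of 1-step away choice functions. Suppose that $\rho\notin\conv S$, and take $w$ from Lemma \ref{lem:sep}. Choose $P$ to minimize $w(c_P)$. Since $\rho$ is a RUM, $w(c_P)\leq w(\rho)$. A choice function that differs from $c_P$ in one menu is either rational, by Lemma \ref{lem:one}(i), or a member of $S$. Either way it costs at least $w(c_P)$. So $c_P$ takes a cheapest alternative from every menu, and $w(c_P)=0$. Now \eqref{eq:key} gives $c'\in S$ with $w(c')\leq w(\rho)$, a contradiction.

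\medskip
\noindent (b) For preferences $P,Q$ with $d=m_P(c_Q)>0$, define the dual RUM
\[
s_{PQ}=\Big(1-\frac1d\Big)c_P+\frac1d\,c_Q.
\]
Lemma \ref{lem:one}(ii) gives $d\geq2$. We check that $m_R(s_{PQ})\geq 1$ for every preference $R$. If $m_R(c_P)=0$, then $P$ and $R$ agree on every pair other than $Z_R$. In that case $M_R=M_P$ and $m_R(s_{PQ})=1$. Otherwise $m_R(c_P)\geq2$ by Lemma \ref{lem:one}(ii), and $m_R(s_{PQ})\geq2(1-1/d)\geq1$.

Let $S$ be the set of all the $s_{PQ}$. Suppose that $\rho\notin\conv S$, and take $w$ from Lemma \ref{lem:sep}. Choose $P$ to minimize $w(c_P)$. Since $\rho$ is a RUM with $m_P(\rho)\geq 1$, some $Q$ has $m_P(c_Q)>0$. Among these, choose $Q$ to minimize the extra cost per mistake,
\[
\delta=\frac{w(c_Q)-w(c_P)}{m_P(c_Q)}\geq0.
\]
Then $w(c_R)\geq w(c_P)+\delta\,m_P(c_R)$ for every preference $R$. Averaging over a rational representation of $\rho$ yields
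\[
w(\rho)\geq w(c_P)+\delta\,m_P(\rho)\geq w(c_P)+\delta=w(s_{PQ}),
\]
a contradiction. \qed

\section{Generalization}\label{app:rich}

\citet[Appendix D]{CP} weaken the requirement that all menus of size two and three be observed. They call $\mathcal{A}$ \emph{rich} if, for each preference $P$, there are sets $C_P(A)\subseteq A$ containing $c_P(A)$, one for each $A\in\mathcal{A}$, with two properties:
\begin{enumerate}[label=(\roman*)]
\item a choice function with $c(A)\in C_P(A)$ at every menu is rational;
\item a choice function with $c(A)\notin C_P(A)$ at exactly one menu is irrational.
\end{enumerate}
On such a domain their correlation bounds are
\begin{equation}\label{eq:rich}
\sum_{A\in\mathcal{A}}\ \sum_{a\in C_P(A)}\rho(a,A)\leq K-1\quad\text{for every preference }P.
\end{equation}

\begin{theorem}[{\citealp[Theorems D.9 and D.10]{CP}}]
On a rich collection of menus, the RNUMs are exactly the stochastic choice functions that satisfy \eqref{eq:rich}, and the I-RUMs are exactly the RUMs that do.
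\end{theorem}

\begin{proof}
Redefine $M_P$ as the set of pairs $(b,B)$ with $B\in\mathcal{A}$ and $b\in B\setminus C_P(B)$. Then \eqref{eq:rich} says that $m_P(\rho)\geq1$, the choice function $c_P$ makes no $P$-mistake, and properties (i) and (ii) are the two parts of Lemma \ref{lem:one}. Lemma \ref{lem:sep} holds for any collection of menus. The proofs of Theorems \ref{thm:rnum} and \ref{thm:main} use nothing else, so they apply word for word.
\end{proof}

\end{document}
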